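\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\e}{\mathrm{e}}
\renewcommand{\Pr}{\operatorname{P}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title[Uniform tail bounds under Markov modulation]{Arbitrary Markov modulation, pivots, and uniform tail bounds in random growth models}
\author{Claude}
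\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Known descriptions of the tails produced by Markov-modulated random growth are asymptotic, and they change discontinuously when a transition rate reaches zero. For a modulator with $N$ states we give a formula with at most $N$ terms that determines the tail at every level up to a factor $C^N$. The constant does not depend on the transition rates, stopping rates, drifts or variances. When there are jumps, an explicit additive error reflects the available exponential moments. The formula shows that all such tails resemble mixtures of generalized Erlang distributions, and it yields a two-sided Lundberg inequality with the same uniformity. The method also estimates every entry of the exponential of any Metzler matrix, and of the powers of any nonnegative matrix, up to factors depending only on the dimension.
\end{abstract}

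\section{Introduction}\label{sec:intro}

Random growth models explain Pareto tails by letting the logarithm $W$ of wealth or size accumulate light-tailed shocks until a random time $T$. In the models of \cite{BST,BT22} the shocks are governed by a Markov chain $J$ with $N$ states. The Laplace transform of $X=W_T$ is then $\varpi^\top(-A(s))^{-1}\lambda$, where $\varpi$ and $\lambda$ are nonnegative vectors and the matrix $A(s)$ has nonnegative off-diagonal entries. Suppose that the spectral abscissa of $A(s)$ vanishes at $\alpha>0$. Beare and Toda \cite{BT} proved that, for large $x$,
\begin{equation}\label{eq:erlang}
c_-x^{d-1}\e^{-\alpha x}\le\Pr(X>x)\le c_+x^{d-1}\e^{-\alpha x}.
\end{equation}
Here $d$ is the largest number of basic classes in a chain of classes of $A(\alpha)$, as in Rothblum's index theorem \cite{Rothblum}.

This is a statement about one fixed model as $x\to\infty$, and it is unstable. An arbitrarily small transition rate can make $J$ irreducible and reduce $d$ to one. The states that determine $\alpha$ may also be visited so rarely that another exponent governs all observable levels. In both cases \eqref{eq:erlang} remains true but says little. One would like to know the size of $\Pr(X>x)$ at a given level $x$ for a given, arbitrary modulator.

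We make three contributions. The first answers this question. We delete states one at a time by an explicit rule, obtaining sets $S_1\supset S_2\supset\cdots$. Let $\alpha_m$ be the exponent of the submatrix of $A$ indexed by $S_m$, and let $\phi_m(s)$ be the part of $\E\e^{sX}$ coming from paths of $J$ that stay in $S_m$. We show that, for every $x\ge0$, $\Pr(X>x)$ is within a factor $C^N$ of
\begin{equation}\label{eq:formula}
\sum_m\frac{\e^{-\alpha_mx}}{1+\alpha_mx}\big[\phi_m(z_m)-\phi_{m+1}(z_m)\big],\qquad z_m=\alpha_m\frac{N+\alpha_mx}{2N+\alpha_mx}.
\end{equation}
For modulated Brownian motion $C$ is an absolute constant. In general $C$ depends only on the shapes of the jump distributions and on a number $\theta$ below which exponential moments exist. Exponents above $\theta$ are absorbed in a uniform additive error of order $(1+\theta x)^N\e^{-\theta x}$. The main result is Theorem \ref{thm:main}.

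The second contribution concerns matrices. Theorem \ref{thm:exp} estimates every entry of $\e^{tB}$, for any Metzler matrix $B$ and any $t>0$, between factors $\e^{-N}$ and $\e^{2N}$. In particular it gives two-sided bounds for the transition probabilities of every finite continuous-time Markov chain, however small those probabilities are. Theorem \ref{thm:powers} treats powers of nonnegative matrices. These are nonasymptotic counterparts of the results of Rothblum \cite{Rothblum} and of Friedland and Schneider \cite{FS}.

The third contribution consists of consequences. Tails generated by Markov modulation are uniformly comparable to mixtures of generalized Erlang tails (Theorem \ref{thm:mixture}). The law \eqref{eq:erlang} survives any perturbation of size $\epsilon$ up to levels of order $\epsilon^{-1/d}$, and in general no further (Corollary \ref{cor:stable}). Ruin probabilities satisfy a uniform two-sided Lundberg inequality (Theorem \ref{thm:ruin}). We do not optimize constants. An example in Section \ref{sec:affine} shows that exponential dependence on $N$ is unavoidable for formulas of this form, so the results are most informative when $N$ is moderate and the rates are extreme.

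Two-sided exponential bounds for random walks go back to Kingman \cite{Kingman}, and were developed for Markov additive processes in \cite{LNT} and elsewhere. They involve a single exponent, so the ratio of upper to lower bound cannot stay bounded as the modulator approaches reducibility. The resulting inaccuracy for sources with several time scales is well known in queueing theory \cite{CLW,TGT}. Work on metastability, such as \cite{BL,FK,BGL}, finds limiting distributions along families of chains whose rates have regular asymptotics. Unterberger \cite{Unterberger} estimates Perron roots and vectors assuming separation of scales and absence of resonances. We need no such hypotheses, and we know of no earlier estimate with the uniformity obtained here.

Several ingredients are borrowed. Expanding over nested submatrices, with dominant states deleted first, is the idea behind the Nachtigall expansion in max-plus algebra \cite{Nachtigall,SS}. We also use loop erasure \cite[ch.~9]{LL}, Bloomfield's lower bound for renewal sequences \cite{Bloomfield}, and real Tauberian arguments of the kind used for dominated variation \cite{dHS}. The new step is the choice of the deleted state, which we call the pivot. It is chosen so that its renewal measure is bounded below at every scale. Proposition \ref{prop:pivot} shows that such a state always exists.

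\section{The affine case}\label{sec:affine}

We first take $A(s)=B-sI$, where the proof is short and the constants are explicit.

Let $V=\{1,\dots,N\}$ and let $e_k$ be the $k$-th coordinate vector. Matrix inequalities are entrywise. A real square matrix $A$ is \emph{Metzler} if its off-diagonal entries are nonnegative, and $\zeta(A)$ is the largest real part of its eigenvalues. For $S\subseteq V$ we write $A_S$ for the principal submatrix. Its inverse, powers and exponential are padded with zeros to size $N\times N$, and are zero if $S$ is empty. The \emph{classes} of $A$ are the strongly connected components of its directed graph. A class $\gamma$ is \emph{basic} if $\zeta(A_\gamma)=\zeta(A)$. We use standard Perron--Frobenius theory freely. In particular, deleting states cannot increase $\zeta$, and strictly decreases it if the matrix is irreducible.

For a Metzler matrix $A$ with $\zeta(A_S)<0$ and for $k\in S$, put
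\[
R^S=(-A_S)^{-1}\ge0,\qquad H^{S,k}=\frac{R^Se_k\,e_k^\top R^S}{(R^S_{kk})^2}.
\]
When $A$ depends on $s$, so do these matrices.

Let $B$ be Metzler and $A(s)=B-sI$. Set $S_1=V$. Given $S_m$, put $\zeta_m=\zeta(B_{S_m})$ and choose a \emph{pivot} $k_m\in S_m$ maximizing
\begin{equation}\label{eq:pivot1}
\lim_{s\downarrow\zeta_m}(s-\zeta_m)R^{S_m}_{kk}(s)
\end{equation}
over $k$, with ties broken arbitrarily. Put $S_{m+1}=S_m\setminus\{k_m\}$ and $H_m=H^{S_m,k_m}$.

To interpret this rule, let $\gamma$ be the class of $B_S$ containing $k$, and let $v$ be a positive eigenvector of $B_\gamma$. Then $\diag(v)^{-1}(B_\gamma-\zeta(B_\gamma)I)\diag(v)$ generates an irreducible Markov chain. If $p_k(t)$ is its return probability at $k$, then
\begin{equation}\label{eq:doob}
(\e^{tB_S})_{kk}=\e^{\zeta(B_\gamma)t}p_k(t).
\end{equation}
Hence \eqref{eq:pivot1} is the stationary probability $\pi_k$ of this chain if $\gamma$ is basic, and is zero otherwise. A pivot therefore lies in a basic class and has $\pi_k\ge1/N$.

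\begin{theorem}\label{thm:exp}
Let $B$ be an $N\times N$ Metzler matrix and let $t>0$. Then
\[
\e^{-N}F(t)\le\e^{tB}\le\e^{2N}F(t),\qquad\text{where}\quad F(t)=\sum_{m=1}^N\e^{\zeta_mt}H_m\Big(\zeta_m+\frac{2N}{t}\Big).
\]
\end{theorem}

If the states are listed in pivot order, $F(t)$ is the product of a unit lower triangular matrix, the matrix $\diag(\e^{\zeta_mt})$, and a unit upper triangular matrix. The triangular factors are nonnegative and rational in $t$. Thus the theorem replaces the spectral expansion of $\e^{tB}$ by an expansion without cancellation. The proof uses three lemmas.

\begin{lemma}\label{lem:elim}
Let $A$ be Metzler with $\zeta(A_S)<0$. Let $k\in S$ and $S'=S\setminus\{k\}$. Then
\begin{gather}
R^S-R^{S'}=R^S_{kk}H^{S,k},\qquad 1/R^S_{kk}=-A_{kk}-e_k^\top AR^{S'}Ae_k,\label{eq:schur}\\
R^Se_k/R^S_{kk}=e_k+R^{S'}Ae_k,\qquad e_k^\top R^S/R^S_{kk}=e_k^\top+e_k^\top AR^{S'}.\label{eq:fg}
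\end{gather}
Moreover, summing over sequences $i=\omega_1,\dots,\omega_n=j$ of distinct elements of $S$,
\begin{equation}\label{eq:saw}
R^S_{ij}=\sum_\omega\ \prod_{l=1}^{n-1}A_{\omega_l\omega_{l+1}}\prod_{l=1}^nR^{S\setminus\{\omega_1,\dots,\omega_{l-1}\}}_{\omega_l\omega_l}.
\end{equation}
\end{lemma}

\begin{proof}
Equations \eqref{eq:schur} and \eqref{eq:fg} are the block inversion formulas. Applying the second part of \eqref{eq:fg} with $k=i$ and iterating gives \eqref{eq:saw}.
\end{proof}

By a \emph{monomial of degree $q$} we mean a product of at most $q$ off-diagonal entries of $A$ and at most $q$ factors $R^{S''}_{ll}$ with $S''\subseteq S$. Lemma \ref{lem:elim} writes the entries of $R^S$ and of the vectors in \eqref{eq:fg} as sums of monomials of degree $N$. It writes the entries of $H^{S,k}$ as sums of monomials of degree $2N-2$. The list of monomials does not depend on $A$.

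The second lemma is essentially Bloomfield's \cite{Bloomfield}. We include its short proof.

\begin{lemma}[Bloomfield]\label{lem:bloom}
Let $Q$ be a stochastic matrix with a stationary distribution $\pi$. If $\pi_k>0$ and $Q_{kk}>0$, then $(Q^n)_{kk}\ge\exp\{(1-1/\pi_k)/Q_{kk}\}$ for all $n$. For an irreducible continuous-time chain, $p_k(t)\ge\e^{1-1/\pi_k}$ for all $t$.
\end{lemma}

\begin{proof}
Let $\tau$ be the return time to $k$ and $q_l=\Pr_k(\tau>l)$. The renewal equation and induction give $(Q^n)_{kk}\ge\prod_{l=1}^n(1-q_l)$. For $l\ge1$ we have $1-q_l\ge Q_{kk}$, so $1-q_l\ge\exp(-q_l/Q_{kk})$. Kac's formula gives $\sum_{l\ge1}q_l\le1/\pi_k-1$. For the second claim, sample the chain at multiples of $t/n$ and let $n\to\infty$.
\end{proof}

For a measure $G$ write $\hat G(s)=\int\e^{-sy}G(\diff y)$. Call a measure $U$ on $[0,\infty)$ \emph{subadditive} if $U[0,at]\le aU[0,t]$ for all $t\ge0$ and $a\in\mathbb N$. The expected occupation measure of the initial state of a possibly killed Markov chain is subadditive, in discrete or continuous time. This follows from the strong Markov property at the first visit after each multiple of $t$.

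\begin{lemma}\label{lem:tauber}
Let $G$ be a nonnegative linear combination of convolutions of at most $q$ subadditive measures. If $t>0$ and $st\ge q+2$, then $\frac12\hat G(s)\le G[0,t]\le\e^{st}\hat G(s)$.
\end{lemma}

\begin{proof}
The upper bound is Markov's inequality. Applying subadditivity to one convolution factor at a time gives $G[0,at]\le a^qG[0,t]$. Since $a\le\e^{a-1}$,
\[
\hat G(s)\le\sum_{a\ge1}\e^{-(q+2)(a-1)}a^q\,G[0,t]\le\sum_{a\ge1}a^{-2}\,G[0,t]\le2G[0,t].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Fix $m,i,j$ and write $k=k_m$. By Lemma \ref{lem:elim}, $H_m(\zeta_m+s)_{ij}=\hat G(s)$ for $s>0$, where $G$ is a nonnegative combination of convolutions of at most $2N-2$ measures $\e^{-\zeta_mu}(\e^{uB_{S''}})_{ll}\,\diff u$ with $S''\subseteq S_m$. These measures are subadditive by \eqref{eq:doob}. Inverting the Laplace transforms in the first part of \eqref{eq:schur} gives
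\[
\big(\e^{tB_{S_m}}-\e^{tB_{S_{m+1}}}\big)_{ij}=\e^{\zeta_mt}\int_{[0,t]}p_k(t-u)\,G(\diff u).
\]
This holds for every $t$, since both sides are continuous. Lemma \ref{lem:bloom} gives $\e^{1-N}\le p_k\le1$. By Lemma \ref{lem:tauber} with $s=2N/t$, the integral lies between $\e^{-N}\hat G(s)$ and $\e^{2N}\hat G(s)$. Now sum over $m$.
\end{proof}

As an illustration, consider the chain that moves $1\to2\to3$ at unit rates and $3\to1$ at rate $\epsilon\le1$. The first pivot is $3$, and $(\e^{tB})_{11}$ is of order $\epsilon\min\{1,t\}^3+\e^{-t}$, uniformly in $t$ and $\epsilon$.

Next let $B$ generate the unit-rate walk around a directed cycle of length $N\ge2$, and take $k_1=1$. Then $F(t)_{11}=1$ for all $t$. At $t=N/4$, however,
\[
(\e^{tB})_{11}=\e^{-t}\sum_{a\ge0}\frac{t^{aN}}{(aN)!}\le\e^{-t}\sum_{a\ge0}(\e/4)^{aN}\le2\e^{-N/4}.
\]
The entry later rises to its limit $1/N$. The exponential factor in the theorem therefore reflects a real oscillation.

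For matrix powers we must also account for periodicity. Let $B\ge0$ and keep the same pivots. When $\zeta_m>0$, choose $\ell_m\in\{1,\dots,2N\}$ maximizing $\zeta_m^{-\ell}(B_{S_m}^\ell)_{k_mk_m}$. We extend $R^S(z)=(zI-B_S)^{-1}$ to complex $z$.

\begin{theorem}\label{thm:powers}
Let $B$ be an $N\times N$ nonnegative matrix and let $n\ge8N^2$. Then $\e^{-18N^2}F^{(n)}\le B^n\le\e^{7N^2}F^{(n)}$, where
\[
F^{(n)}=\frac1n\sum_{m:\,\zeta_m>0}\ \sum_z z^{n+1}\big[R^{S_m}(z)-R^{S_{m+1}}(z)\big]
\]
and $z$ runs over the multiples of $\zeta_m\e^{12N^2/n}$ by the $\ell_m$-th roots of unity.
\end{theorem}

\begin{proof}
If $\zeta_m=0$ then $B_{S_m}^n=0$. Fix $m$ with $\zeta_m>0$, fix $i,j$, and write $k=k_m$, $\ell=\ell_m$, $s=12N^2/n$. Put
\[
b_r=\zeta_m^{-r}\big(B_{S_m}^r-B_{S_{m+1}}^r\big)_{ij},\qquad G=\sum_{r\equiv n\ (\mathrm{mod}\ \ell)}b_r\delta_r .
\]
Thus $b_r$ is the normalized weight of the walks of length $r$ from $i$ to $j$ in $S_m$ that visit $k$. Expanding the resolvents shows that the $m$-th term of $F^{(n)}_{ij}$ is $\zeta_m^n\Sigma$, where $\Sigma=(\ell/n)\e^{sn}\hat G(s)$. It suffices to show that $\e^{-7N^2}b_n\le\Sigma\le\e^{18N^2}b_n$.

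On the class of $k$, the matrix $B/\zeta_m$ is diagonally similar to a stochastic matrix $Q$ with $\pi_k\ge1/N$. The return time to $k$ is at most $2N$ with probability at least $1/2$, so $(Q^\ell)_{kk}\ge1/(4N)$. Lemma \ref{lem:bloom}, applied to $Q^\ell$, gives $(Q^{a\ell})_{kk}\ge\e^{-4N^2}$ for all $a\ge0$. Inserting a closed walk at the first visit to $k$ shows that
\begin{equation}\label{eq:mono}
b_{r+a\ell}\ge\e^{-4N^2}b_r.
\end{equation}
Hence $\Sigma\ge(\ell/n)\e^{-4N^2}b_n/(1-\e^{-s\ell})\ge\e^{-4N^2}b_n/(12N^2)\ge\e^{-7N^2}b_n$.

For the other bound, enlarge the state to record also the time modulo $\ell$ and whether $k$ has been visited. This gives a nonnegative matrix $\bar B$ of size at most $4N^2$ and spectral radius at most one, such that $G\{r\}$ is a fixed entry of $\bar B^r$. Apply \eqref{eq:saw} to $\e^{-u}\bar B-I$ for $u>0$. It expresses $G$ as a nonnegative combination of convolutions of at most $4N^2$ subadditive measures, each convolution shifted to the right by less than $4N^2$. Lemma \ref{lem:tauber} with $t=n/2$, followed by \eqref{eq:mono}, gives
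\[
\hat G(s)\le2G[0,n/2+4N^2]\le2G[0,n]\le4(n/\ell)\e^{4N^2}b_n .
\]
Therefore $\Sigma\le4\e^{16N^2}b_n\le\e^{18N^2}b_n$.
\end{proof}

\section{The general case}\label{sec:general}

We now replace $B-sI$ by the exponent of a Markov additive process. The process can move downward and can jump, so we need a new pivot rule and new arguments.

\subsection{Markov additive processes and pivots}

Let $(W,J)$ be a Markov additive process \cite[ch.~XI]{Asmussen} with $W_0=0$, whose modulator $J$ has state space $V$ and generator $\Pi$. While $J=i$, the process $W$ moves as a L\'evy process with Laplace exponent $\varphi_i$ and L\'evy measure $\nu_{ii}$. A transition from $i$ to $j$ adds an independent jump distributed as $\xi_{ij}$, and we put $\nu_{ij}=\Pi_{ij}\Pr(\xi_{ij}\in\cdot)$. The process is stopped at rate $\lambda_i\ge0$ in state $i$, at a time $T\le\infty$. Its \emph{exponent} is the Metzler matrix with entries
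\[
A_{ii}(s)=\varphi_i(s)+\Pi_{ii}-\lambda_i,\qquad A_{ij}(s)=\Pi_{ij}\E\e^{s\xi_{ij}}\quad(i\ne j).
\]

\begin{assumption}\label{ass}
The numbers $\theta>0$ and $K\ge1$ satisfy the following conditions.
\begin{enumerate}[label=\upshape(\roman*)]
\item For some $s>\theta$, all $\varphi_i(s)$ and $\E\e^{s\xi_{ij}}$ are finite.
\item $\zeta(A(s))<0$ for some $s\in(0,\theta]$.
\item For all $s\in(0,\theta]$, all $\xi=\xi_{ij}$ and all $\nu=\nu_{ii}$, we have $K^{-1}\le\E\e^{s\xi}\le K$ and
\[
\E\big[s\xi\e^{s\xi};\,s\xi>K\big]\le K\Var(\e^{s\xi/2}),\qquad\int_{sy>K}sy\,\e^{sy}\,\nu(\diff y)\le K\int(\e^{sy/2}-1)^2\,\nu(\diff y).
\]
\end{enumerate}
\end{assumption}

Condition (ii) holds if $T$ is finite almost surely from every initial state, because then $\zeta(A(0))<0$. It also holds without stopping when the mean drift is negative in every closed class. Condition (iii) is no restriction. It only names the quantity on which our constants depend.

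\begin{lemma}\label{lem:K}
If \textup{(i)} holds, then \textup{(iii)} holds for some $K$ depending only on $\theta$, the laws of the $\xi_{ij}$, and the measures $\nu_{ii}$ up to positive multiples.
\end{lemma}

\begin{proof}
The function $\E\e^{s\xi}$ is continuous and positive on $[0,\theta]$. If $\xi$ is bounded above, the left side of its displayed inequality vanishes for large $K$. Otherwise the left side is at most $s^2\E[\xi_+^2\e^{\theta\xi}]$. Since $|\e^{sa/2}-\e^{sb/2}|\ge\frac s2|a_+-b_+|$, we also have $\Var(\e^{s\xi/2})\ge s^2\Var(\xi_+)/4>0$. For $\nu$, the left side is at most $s^2\int_{y>0}y^2\e^{\theta y}\nu(\diff y)$ and the integral on the right is at least $\frac{s^2}4\int_{y>0}y^2\nu(\diff y)$. Both sides are linear in $\nu$.
\end{proof}

For $S\subseteq V$ define the matrix of occupation measures
\[
U^S_{ij}(\diff y)=\E_i\int_0^T\one(W_t\in\diff y,\ J_t=j,\ J_u\in S\text{ for all }u\le t)\,\diff t .
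\]
By \cite[Proposition XI.2.2]{Asmussen}, $\int\e^{sy}U^S(\diff y)=\int_0^\infty\e^{tA_S(s)}\diff t$. This equals $R^S(s)$ when $\zeta(A_S(s))<0$.

The function $\zeta(A_S(s))$ is convex, because the diagonal entries are convex and the other entries are log-convex or zero \cite[Theorem 1.1]{Nussbaum}. It is nonpositive at zero, and so by (ii) it is negative for small $s>0$.

Set $S_1=V$. If $S_m$ is nonempty and $\zeta(A_{S_m}(\theta))\ge0$, let $\alpha_m$ be the unique zero of $\zeta(A_{S_m}(\cdot))$ in $(0,\theta]$. Choose a \emph{pivot} $k_m\in S_m$ maximizing the weight
\begin{equation}\label{eq:weight}
w_k=\lim_{s\uparrow\alpha_m}\frac{(\alpha_m-s)R^{S_m}_{kk}(s)}{\alpha_mR^{S_m}_{kk}(\alpha_m/2)},
\end{equation}
and put $S_{m+1}=S_m\setminus\{k_m\}$ and $H_m=H^{S_m,k_m}$. The procedure ends at a set $S_*$ which is empty or satisfies $\zeta(A_{S_*}(s))<0$ on $(0,\theta]$. Let $D_m$ be the occupation measure of paths that have stayed in $S_m$ and have visited $k_m$. Then
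\begin{equation}\label{eq:decomp}
U^{S_m}=D_m+U^{S_{m+1}},\qquad U^V=\sum_mD_m+U^{S_*}.
\end{equation}

\subsection{Main result}

For $x\ge0$, and with $z_m=z_m(x)\in[\alpha_m/2,\alpha_m)$ as in \eqref{eq:formula}, define
\[
F_m(x)=\e^{-z_mx}\,R^{S_m}_{k_mk_m}(\alpha_m/2)\,H_m(z_m).
\]
From now on $C$ denotes a constant depending only on $K$, which may increase from one statement to the next.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, for every $m$ and every $x\ge0$,
\[
C^{-N}F_m(x)\le D_m\big((x,x+CN/\alpha_m]\big)\le D_m\big((x,\infty)\big)\le F_m(x).
\]
\end{theorem}

We prepare the proof with three lemmas and a proposition. The first lemma is a quantitative form of the fact that the poles have bounded order.

\begin{lemma}\label{lem:harnack}
Let $a\le\theta$ and suppose that $\zeta(A_S(s))<0$ on $(0,a)$. Then $1/R^S_{ll}$ is concave on $(0,a)$ for each $l\in S$. For $s,s'\in(0,a)$ put $\Delta=\max\{s'/s,(a-s')/(a-s)\}$. Then $R^S_{ll}(s)\le\Delta R^S_{ll}(s')$, and every monomial $f$ of degree $q$ satisfies $f(s)\le(K^2\Delta)^qf(s')$.
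\end{lemma}

\begin{proof}
In the second part of \eqref{eq:schur}, $A_{kk}(s)$ is convex. The last term is the Laplace transform of a nonnegative measure, so it is convex too. Thus $g=1/R^S_{ll}$ is positive and concave. It follows that $g(s)/s$ is nonincreasing and $g(s)/(a-s)$ is nondecreasing, which gives the first inequality. The same reasoning applies to subsets of $S$. By (iii), each off-diagonal entry of $A$ varies by a factor of at most $K^2$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $G$ be a measure on $\mathbb R$ and let $s>0$, $M\ge1$. Suppose that $\hat G(s/2)$ and $\hat G(2s)$ are at most $M\hat G(s)<\infty$. Then, with $b=\log4M$, we have $G[-b/s,2b/s]\ge\hat G(s)/(8M)$.
\end{lemma}

\begin{proof}
If $sy>2b$ then $\e^{-sy}\le\e^{-b}\e^{-sy/2}$. If $sy<-b$ then $\e^{-sy}\le\e^{-b}\e^{-2sy}$. Each of these regions therefore contributes at most a quarter of $\hat G(s)$. On the remaining interval $\e^{-sy}\le4M$.
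\end{proof}

The next lemma adapts Bloomfield's argument to nonlattice steps.

\begin{lemma}\label{lem:renewal}
Consider a random walk started at zero whose steps are at least $h>0$ and have mean $a<\infty$. For every $y>0$, it visits $[y,y+2a]$ with probability at least $\e^{-2a/h}$.
\end{lemma}

\begin{proof}
Let $q_l$ be the probability that a step exceeds $2a+lh$. Then $q_l\le1/2$ and $\sum_{l\ge0}q_l\le a/h$. Suppose that $nh<y\le(n+1)h$. With probability $1-q_n$ the first step is at most $2a+nh$. In that case it either lands in the interval or leaves a distance in $(0,nh]$ to its left endpoint. By induction on $n$, the probability of a visit is at least $\prod_{l=0}^n(1-q_l)\ge\exp(-2\sum_lq_l)$.
\end{proof}

For the rest of this section fix $m$, and write
\[
S=S_m,\qquad\alpha=\alpha_m,\qquad h=1/\alpha,\qquad r_j=R^S_{jj}(\alpha/2),\qquad\tilde U_j(\diff y)=\e^{\alpha y}U^S_{jj}(\diff y)\quad(j\in S).
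\]
By Lemma \ref{lem:harnack}, Lemma \ref{lem:local} applies to $\tilde U_j$ with $s=\alpha/4$ and $M=2$. Also $R^S_{jj}(3\alpha/4)\ge2r_j/3$. Hence
\begin{equation}\label{eq:near}
\tilde U_j\big((-9h,17h]\big)\ge r_j/24\qquad(j\in S).
\end{equation}

Let $\gamma$ be a basic class of $A_S(\alpha)$, and let $v$ be a positive vector with $A_\gamma(\alpha)v=0$. The matrix $\diag(v)^{-1}A_\gamma(\alpha+s)\diag(v)$ is the exponent of an unstopped Markov additive process on $\gamma$, whose law we denote by $\tilde\Pr$. Its jump intensities are
\[
\tilde\nu_{ij}(\diff y)=\e^{\alpha y}(v_j/v_i)\,\nu_{ij}(\diff y).
\]
Its modulator is irreducible, with stationary distribution $\pi$ say. Under $\tilde\Pr$ we have $W_t/t\to\mu$ almost surely, where $\mu$ is the derivative of $\zeta(A_\gamma(s))$ at $\alpha$ \cite[Section XI.2]{Asmussen}. By convexity $\mu>0$. A path in $S$ that leaves $\gamma$ cannot return, so for $k\in\gamma$,
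\begin{equation}\label{eq:tilt}
\tilde U_k(\diff y)=\tilde\E_k\int_0^\infty\one(W_t\in\diff y,\ J_t=k)\,\diff t,\qquad w_k=\frac{\pi_k}{\alpha\mu r_k}.
\end{equation}
The first identity is checked on Laplace transforms. The second follows from the residue formula $\lim_{s\uparrow\alpha}(\alpha-s)R^\gamma(s)=vu^\top/\mu$, where $u$ is the left null vector of $A_\gamma(\alpha)$ with $u^\top v=1$, so that $\pi_k=u_kv_k$; see the proof of \cite[Proposition 2.1]{BT}. States outside basic classes have weight zero.

For $k\in\gamma$, let $\sigma_0$ be the first time at which $J=k$, and let
\[
\sigma_{n+1}=\inf\{t>\sigma_n:J_t=k,\ W_t>W_{\sigma_n}+h\}.
\]
We call the levels $W_{\sigma_n}$ the \emph{$k$-marks}. Under $\tilde\Pr$ they form a random walk with steps at least $h$. The times spent in state $k$ between successive marks are independent and identically distributed, with mean $\ell_k$ say. We claim that
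\begin{equation}\label{eq:ell}
r_k/66\le\ell_k\le\e^{1/2}r_k.
\end{equation}
Indeed, $r_k=\tilde\E_k\int_0^\infty\e^{-\alpha W_t/2}\one(J_t=k)\,\diff t$. Before $\sigma_1$ we have $W_t\le h$ whenever $J_t=k$, which gives the upper bound. The part of the integral after $\sigma_1$ has mean at most $\e^{-1/2}r_k$. By H\"older's inequality and Lemma \ref{lem:harnack}, the part before $\sigma_1$ has mean at most
\[
\ell_k^{1/3}R^S_{kk}(\alpha/4)^{2/3}\le\ell_k^{1/3}(2r_k)^{2/3}.
\]
Thus $(1-\e^{-1/2})^3r_k\le4\ell_k$, which gives the lower bound.

By the law of large numbers, $k$-marks occur at rate $\pi_k/\ell_k$ per unit time. Their mean step $a_k$ therefore satisfies
\begin{equation}\label{eq:step}
a_k=\mu\ell_k/\pi_k\le2h/w_k .
\end{equation}

\begin{proposition}\label{prop:pivot}
The pivot has weight at least $1/(134KN)$.
\end{proposition}

\begin{proof}
We work under $\tilde\Pr$ and first cover the levels that the process has passed. Let $0<y<W_t$ and $\tau=\inf\{u:W_u>y\}$. If $W_\tau>y+Kh$, then $y$ lies in an interval spanned by a jump larger than $Kh$. Otherwise let $k=J_\tau$, and let $\sigma_n$ be the time of the last $k$-mark not later than $\tau$. Then $W_{\sigma_n}\le W_\tau\le W_{\sigma_n}+h$, so $y\in[W_{\sigma_n}-Kh,W_{\sigma_n}+h]$.

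Consequently $W_t$ is at most $(K+1)h$ times the number of marks of all types up to time $t$, plus the sum of the jumps larger than $Kh$ up to time $t$. Multiply by $\alpha/t$ and let $t\to\infty$. The law of large numbers gives
\begin{equation}\label{eq:cover}
\alpha\mu\le(K+1)\sum_{k\in\gamma}\frac{\pi_k}{\ell_k}+\sum_{i,j\in\gamma}\pi_i\int_{\alpha y>K}\alpha y\,\tilde\nu_{ij}(\diff y).
\end{equation}

It remains to bound the large jumps. Put $g_i=\sqrt{v_i}$ and $c_i=-(A_\gamma(\alpha/2)g)_i/g_i$. The row sums of $A_\gamma(0)$ are nonpositive and $A_\gamma(\alpha)v=0$. Therefore
\begin{align*}
2c_i&\ge\sum_{j\in\gamma}\Big[A_{ij}(0)+A_{ij}(\alpha)\frac{v_j}{v_i}-2A_{ij}(\alpha/2)\frac{g_j}{g_i}\Big]\\
&\ge\sum_{j\in\gamma}\int\Big(\e^{\alpha y/2}\frac{g_j}{g_i}-1\Big)^2\nu_{ij}(\diff y),
\end{align*}
where the term $j=i$ is evaluated by the L\'evy--Khintchine formula. In particular $c_i\ge0$. The identity $g_i=\sum_jR^\gamma_{ij}(\alpha/2)c_jg_j$ then shows that $c_i\le1/r_i$.

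For $j\ne i$ we have $\Var(\e^{\alpha\xi_{ij}/2})\le\E(\e^{\alpha\xi_{ij}/2}-g_i/g_j)^2$. Condition (iii) with $s=\alpha$ thus gives
\[
\sum_{j\in\gamma}\int_{\alpha y>K}\alpha y\,\tilde\nu_{ij}(\diff y)\le2Kc_i\le2K/r_i .
\]
Substituting this and \eqref{eq:ell} in \eqref{eq:cover}, we find $\alpha\mu\le134K\sum_{k\in\gamma}\pi_k/r_k$. By \eqref{eq:tilt}, the weights of the states in $\gamma$ sum to at least $1/(134K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k=k_m$, let $\gamma$ be its class, and write $H=H_m$ and $z=z_m$. By \eqref{eq:fg}, $H(s)=\int\e^{sy}\eta(\diff y)$ for a matrix $\eta$ of nonnegative measures. By \eqref{eq:schur} and uniqueness of Laplace transforms,
\begin{equation}\label{eq:conv}
D_m=\eta*U^S_{kk}.
\end{equation}

We begin with the upper bound. For $y\le0$, Markov's inequality gives $U^S_{kk}((y,\infty))\le r_k\e^{-\alpha y/2}$. For $y>0$, let $\sigma=\inf\{t:J_t=k,W_t>y\}$. By \eqref{eq:tilt} and the strong Markov property,
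\[
U^S_{kk}((y,\infty))\le\e^{-\alpha y/2}\,\tilde\E_k\int_\sigma^\infty\e^{-\alpha W_t/2}\one(J_t=k)\,\diff t\le r_k\e^{-\alpha y}.
\]
Since $\alpha/2\le z\le\alpha$, in both cases $U^S_{kk}((y,\infty))\le r_k\e^{-zy}$. Hence \eqref{eq:conv} gives
\begin{equation}\label{eq:upper}
D_m((y,\infty))\le r_k\e^{-zy}H(z)\qquad\text{for all }y\in\mathbb R .
\end{equation}
Taking $y=x$ proves the upper bound.

For the lower bound put $\kappa=1/w_k\le134KN$ and $L=26+4\kappa$, and let $y\ge0$. By Lemma \ref{lem:renewal} and \eqref{eq:step}, under $\tilde\Pr_k$ there is a $k$-mark in $[y+9h,y+9h+4\kappa h]$ with probability at least $\e^{-4\kappa}$. Restarting the process at the first such mark and using \eqref{eq:near}, we obtain
\begin{equation}\label{eq:window}
\tilde U_k\big((y,y+Lh]\big)\ge\e^{-4\kappa}r_k/24\qquad(y\ge0).
\end{equation}

Fix $i,j$ and let $G(\diff y)=\e^{\alpha y}\eta_{ij}(\diff y)$, so that $\hat G(s)=H_{ij}(\alpha-s)$. By Lemma \ref{lem:harnack}, the hypothesis of Lemma \ref{lem:local} holds for every $s\in(0,\alpha/4]$ with $M=(2K^2)^{2N}$. The corresponding $b$ satisfies $N\le b\le N\log(16K^4)$. Take $x'=x+8bh$ and $s=2b/x'\le\alpha/4$. Then
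\[
G((-\infty,x'])\ge H_{ij}(\alpha-s)/(8M).
\]
By \eqref{eq:conv}, the measure $\e^{\alpha y}D_m(\diff y)_{ij}$ equals $G*\tilde U_k$. By \eqref{eq:window}, it gives mass at least $\e^{-4\kappa}r_kH_{ij}(\alpha-s)/(192M)$ to $(x',x'+Lh]$. Removing the exponential weight yields
\[
D_m\big((x,x+(8b+L)h]\big)_{ij}\ge\frac{\e^{-8b-L-4\kappa}}{192M}\,r_k\,\e^{-\alpha x}H_{ij}(\alpha-s).
\]

Finally, $\alpha-z=N/(x+2Nh)$, so $\e^{-zx}\le\e^N\e^{-\alpha x}$. Both $(\alpha-s)/z$ and $s/(\alpha-z)$ are at most $2b/N$. Lemma \ref{lem:harnack} therefore gives $H(z)\le(2bK^2/N)^{2N}H(\alpha-s)$. The ratios $b/N$, $\kappa/N$, $L/N$ and $(\log M)/N$ are bounded in terms of $K$, so the lower bound follows.
\end{proof}

There is a more transparent form of $F_m$. By concavity, $(\alpha-s)R^S_{kk}(s)$ is nonincreasing in $s$. Proposition \ref{prop:pivot} then shows that the pivot satisfies
\begin{equation}\label{eq:pole}
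\frac{r_k}{134KN}\le\frac{\alpha-s}{\alpha}R^S_{kk}(s)\le\frac{r_k}{2}\qquad(\alpha/2\le s<\alpha).
\end{equation}
In view of \eqref{eq:schur}, $F_m(x)$ is therefore within a factor $C^N$ of
\begin{equation}\label{eq:alt}
\frac{\e^{-\alpha_mx}}{1+\alpha_mx}\big[R^{S_m}(z_m)-R^{S_{m+1}}(z_m)\big].
\end{equation}

\subsection{Generalized Erlang distributions}

A generalized Erlang distribution of order $n$ is the law of a sum of $n$ independent exponential variables, possibly with different rates. Absorption times of reversible chains are exact mixtures of such laws \cite{Miclo}. In general complex poles prevent an exact representation, but the next result shows that they affect tails only through a bounded factor.

\begin{theorem}\label{thm:mixture}
Let Assumption \ref{ass} hold and fix $m,i,j$. There is a finite measure $\Gamma$ such that
\[
C^{-N}\Gamma((x,\infty))\le D_m((x,\infty))_{ij}\le C^N\Gamma((x,\infty))\qquad\text{for all }x\ge0,
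\]
and $\Gamma$ is a mixture of generalized Erlang distributions of order at most $2N-1$ with rates at least $\alpha_m$.
\end{theorem}

\begin{proof}
Consider a factor $R^{S''}_{ll}(\alpha-s)=1/g(s)$ in a monomial. Put $g^*(s)=\sup\{g(u):0<u\le\min(s,\alpha/2)\}$. By Lemma \ref{lem:harnack}, $g^*$ is concave and nondecreasing on $(0,\infty)$, and $g\le g^*\le2g$ on $(0,\alpha/2]$.

The function $s/g^*(s)$ is nondecreasing, and its quotient by $s$ is nonincreasing. Such a function is within a factor two of its least concave majorant \cite[ch.~2, Proposition 5.10]{BS}. That majorant can be written as $c_0+c_1s+\int\min(s,\beta)\,\omega(\diff\beta)$, with $c_0,c_1$ and $\omega$ nonnegative. Also $\min(s,\beta)$ is within a factor two of $s\beta/(s+\beta)$. On $(0,\alpha/2]$ it follows that $1/g(s)$ is within a factor four of $\hat U(s)$, where
\[
U(\diff t)=c_1\delta_0(\diff t)+\Big(c_0+\int\beta\e^{-\beta t}\omega(\diff\beta)\Big)\diff t .
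\]
This measure on $[0,\infty)$ is subadditive, and $\hat U(2s)\ge\hat U(s)/2$.

Make this replacement in every monomial of $H_m(\alpha-s)_{ij}$, and replace each off-diagonal entry of $A$ by the corresponding entry of $\Pi$. We obtain a measure $G$, a nonnegative combination of convolutions of at most $2N-2$ such measures $U$. Its transform $\hat G(s)$ is within a factor $(4K)^{2N}$ of $H_m(\alpha-s)_{ij}$ on $(0,\alpha/2]$.

With $k=k_m$, define $\Gamma(\diff t)=r_k\alpha\e^{-\alpha t}G[0,t]\,\diff t$ for $t>0$. This is the convolution of $r_k\alpha\e^{-\alpha t}\diff t$ and $\e^{-\alpha t}G(\diff t)$, so it has the required form. Let $x'=x+2Nh$ and $s=N/x'=\alpha-z_m$. Markov's inequality gives $\Gamma((x,\infty))\le2r_k\e^{-z_mx}\hat G(s)$. Lemma \ref{lem:tauber} gives
\[
\Gamma((x,\infty))\ge r_k\e^{-\alpha x'}G[0,x']\ge\tfrac12r_k\e^{-\alpha x'}\hat G(2s)\ge\tfrac12(4\e^3)^{-N}r_k\e^{-z_mx}\hat G(s).
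\]
Thus $\Gamma((x,\infty))$ is within a factor $C^N$ of $F_m(x)_{ij}$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Applications to random growth models}\label{sec:app}

We apply Theorem \ref{thm:main} to the two models treated in \cite{BT}, and then to the maximum of $W$. Lower tails are covered by replacing $W$ with $-W$. Let $\varpi$ be the distribution of $J_0$, and put
\[
\varepsilon(x)=\e\,[K^2(1+\theta x)]^N\e^{-\theta x}.
\]

\subsection{Stopped Markov additive process}

\begin{theorem}\label{thm:stopped}
Let Assumption \ref{ass} hold, with $T$ finite almost surely from every state. Put $Q(x)=\sum_m\varpi^\top F_m(x)\lambda$. Then, for every $x\ge0$,
\[
C^{-N}Q(x)\le\Pr(W_T>x)\le Q(x)+\varepsilon(x).
\]
The term $\varepsilon(x)$ may be omitted if $S_*$ is empty. If all $\xi_{ij}$ are zero and there are no upward jumps, then it may be omitted for all sufficiently large $\theta$, and $C$ is an absolute constant.
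\end{theorem}

\begin{proof}
The law of $W_T$ is $\varpi^\top U^V\lambda$. By \eqref{eq:decomp} and Theorem \ref{thm:main}, only the measure $\varpi^\top U^{S_*}\lambda$ remains to be bounded. It has total mass at most one. Apply Lemma \ref{lem:harnack} with $a=\theta$ and let $s'\downarrow0$. For $s\in(0,\theta)$ this gives
\[
\varpi^\top R^{S_*}(s)\lambda\le\big[K^2\theta/(\theta-s)\big]^N .
\]
For $x>0$, Markov's inequality with $s=\theta-\theta/(1+\theta x)$ bounds the tail by $\varepsilon(x)$. At $x=0$ the bound is trivial.

In the last case of the theorem, $K=1$ is admissible for every $\theta$. If the L\'evy process in state $i$ is not nonincreasing then $\varphi_i(s)\to\infty$ as $s\to\infty$, so $i\notin S_*$ for large $\theta$. Then $U^{S_*}((0,\infty))=0$.
\end{proof}

By \eqref{eq:alt}, $Q(x)$ is within a factor $C^N$ of \eqref{eq:formula}. By Theorem \ref{thm:mixture}, it is also within such a factor of the tail of a mixture of generalized Erlang distributions.

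The next result contains \eqref{eq:erlang}, which is the case $\epsilon=0$, and shows how far that law can be trusted when the model is only nearly reducible. We write $\asymp$ when the ratio of two quantities is bounded above and below by positive constants.

\begin{corollary}\label{cor:stable}
In the setting of Theorem \ref{thm:stopped}, suppose that $\zeta(A(\alpha))=0$ for some $\alpha\in(0,\theta)$, and that $\varpi$ charges every initial class of $\Pi$. Let $d$ be the largest number of basic classes of $A(\alpha)$ met by a directed path. There are $c,\epsilon_0>0$ with the following property. In every model obtained by changing the entries of $\Pi$, $\lambda$ and $\varpi$ by at most $\epsilon\le\epsilon_0$,
\[
\Pr(W_T>x)\asymp x^{d-1}\e^{-\alpha x}\qquad\text{for }1\le x\le c\,\epsilon^{-1/d},
\]
with constants depending only on the original model.
\end{corollary}

\begin{proof}
Consider \eqref{eq:saw} for $R^V(\alpha-s)$ as $s\downarrow0$. The factor belonging to $\omega_l$ is of order $1/s$ if $\omega_l$ is the first state of the path in some basic class, and is of order one otherwise. Since $T$ is finite, $\lambda$ charges every final class. Hence $R^V(\alpha-s)=O(s^{-d})$ and $\varpi^\top R^V(\alpha-s)\lambda\asymp s^{-d}$. This also follows from \cite[Theorem 3.1]{BT}.

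Let primes refer to the perturbed model. It has the same $K$, and $A'-A=O(\epsilon)$ on $[0,\theta]$. Take $c_1$ large and $s_0$ small, and let $s>0$ satisfy $c_1\epsilon^{1/d}\le s\le s_0$. A Neumann series shows that every matrix on the segment from $A(\alpha-s)$ to $A'(\alpha-s)$ is invertible. These matrices are Metzler, so $\zeta(A'(\alpha-s))<0$. The series also gives $R'^V(\alpha-s)=R^V(\alpha-s)+O(\epsilon s^{-2d})$. Thus
\begin{equation}\label{eq:pert}
\varpi'^\top R'^V(\alpha-s)\lambda'\asymp s^{-d}.
\end{equation}

Suppose that $S$ contains a basic class $\gamma$ of $A(\alpha)$. The Perron root $\zeta(A_\gamma(\cdot))$ has positive slope at $\alpha$ and is perturbed by $O(\epsilon)$. So $\zeta(A'_S(\cdot))$ has a zero at distance $O(\epsilon^{1/d})$ from $\alpha$. If $S$ contains no basic class then $\zeta(A_S(\alpha))<0$. In that case $R'^S$ is nonnegative and uniformly bounded on a fixed interval $[\alpha-\delta,\alpha+\delta]$.

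Run the pivot procedure for the perturbed model, dropping the primes. Let $S_{n+1}$ be the first set containing no basic class of the original matrix. Then $U^{S_{n+1}}((x,\infty))=O(\e^{-(\alpha+\delta)x})$. Let $x_0\le x\le c\,\epsilon^{-1/d}$, with $c$ small and $x_0$ large. For $m\le n$ we have $|\alpha_m-\alpha|\le1/(2x)$. Lemma \ref{lem:harnack} and \eqref{eq:pole} then give
\[
F_m(x)\asymp x^{-1}\e^{-\alpha x}\big[R^{S_m}-R^{S_{m+1}}\big](\alpha-1/x).
\]
The sum over $m\le n$ telescopes, and Theorem \ref{thm:main} and \eqref{eq:pert} yield the claim. For small $\epsilon_0$, the range $1\le x\le x_0$ follows by monotonicity.
\end{proof}

An example shows that this range is sharp. Let $N\ge2$, $\varphi_i(s)=s^2$, $\xi_{ij}=0$ and $J_0=1$. Let $J$ move from $i$ to $i+1$ at unit rate for $i<N$. From state $N$ it returns to $1$ at rate $\epsilon\le2^{-N}$ and is stopped at rate $1-\epsilon$. When $\epsilon=0$ we have $\alpha=1$ and $d=N$.

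Write $q=1-s^2$. For $\epsilon>0$ we have $R^V_{kk}(s)=q^{N-1}/(q^N-\epsilon)$ for every $k$. Thus $\alpha_1=(1-\epsilon^{1/N})^{1/2}$, and we may take $k_1=1$. Only the first term of $Q$ is nonzero, and $H_1(s)_{1N}=q^{1-N}$. Theorem \ref{thm:stopped} gives
\[
\Pr(W_T>x)\asymp\min\{1+x,\epsilon^{-1/N}\}^{N-1}\e^{-\alpha_1x}\qquad(x\ge0),
\]
with constants depending only on $N$. The Erlang law gives way to an exponential law at levels of order $\epsilon^{-1/N}$. Any pair of bounds of the form $c_\pm\e^{-\alpha_1x}$ valid for all $x\ge0$ must differ by a factor of order at least $\epsilon^{-(N-1)/N}$.

\subsection{Discrete-time process with reset}

In the model of \cite{BT22}, an agent in state $i$ survives and moves to state $j$ with probability $q_{ij}$. Log-size then increases by an independent variable distributed as $\xi_{ij}$, where $j=i$ is allowed. With the remaining probability $\lambda_i=1-\sum_jq_{ij}$, log-size is reset to zero and the state is redrawn from $\varpi$. Assume that the matrix $(q_{ij})$ has spectral radius less than one. Let $X$ be the stationary log-size and $p$ the stationary probability of a reset. By \cite[Section 4.2]{BT},
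\[
\E\e^{sX}=p\,\varpi^\top(-A(s))^{-1}\one\quad\text{whenever }\zeta(A(s))<0,\qquad A(s)=\big(q_{ij}\E\e^{s\xi_{ij}}\big)-I,
\]
where $\one$ is the vector of ones.

This $A(s)$ is the exponent of the process that performs the same steps at the times of a unit Poisson process and is stopped at rates $\lambda_i$. Hence $X$ has law $p\,\varpi^\top U^V\one$. The proof of Theorem \ref{thm:stopped} gives the following result.

\begin{theorem}
Let Assumption \ref{ass} hold for this $A$, and put $Q(x)=p\sum_m\varpi^\top F_m(x)\one$. Then $C^{-N}Q(x)\le\Pr(X>x)\le Q(x)+\varepsilon(x)$ for all $x\ge0$. By Lemma \ref{lem:K}, $K$ and $C$ can be chosen independently of $(q_{ij})$ and $\varpi$.
\end{theorem}

\subsection{Maximum of a Markov additive process}

Let $\overline W=\sup_{t<T}W_t$, where now $T$ may be infinite. Its tail is the ruin probability in a Markov-modulated risk model. After time reversal it is also the tail of the stationary workload of a Markov-modulated queue.

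\begin{theorem}\label{thm:ruin}
Let Assumption \ref{ass} hold, and put
\[
\overline Q(x)=\sum_m\sum_{j\in S_m}\frac{\varpi^\top F_m(x)e_j}{R^{S_m}_{jj}(\alpha_m/2)}.
\]
Then, for every $x\ge0$,
\[
C^{-N}\overline Q(x)\le\Pr(\overline W>x)\le C\,\overline Q(x)+N\varepsilon(x).
\]
The last term may be omitted in the cases listed in Theorem \ref{thm:stopped}.
\end{theorem}

\begin{proof}
Let $\mathcal E_{m,j}$ be the event that there is a time $t<T$ at which $W_t>x$, $J_t=j$, and $J$ has stayed in $S_m$ and visited $k_m$. Define $\mathcal E_{*,j}$ in the same way, with $J$ required only to have stayed in $S_*$. The union of all these events is $\{\overline W>x\}$.

Fix $m$ and use the notation of Section \ref{sec:general}. By \eqref{eq:near}, $U^S_{jj}((-9h,\infty))\ge\e^{-17}r_j/24$. Apply the strong Markov property at the infimum of the times defining $\mathcal E_{m,j}$, and then use \eqref{eq:upper}. We obtain
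\[
\Pr(\mathcal E_{m,j})\,\e^{-17}r_j/24\le\varpi^\top D_m((x-9h,\infty))e_j\le\e^9\,\varpi^\top F_m(x)e_j .
\]

Conversely, let $I=(x,x+CNh]$. Apply the strong Markov property at the infimum of those times for which also $W_t\in I$. This gives
\[
\varpi^\top D_m(I)e_j\le\Pr(\mathcal E_{m,j})\,U^S_{jj}[-CNh,CNh]\le\Pr(\mathcal E_{m,j})\,\e^{CN/2}r_j .
\]
By Theorem \ref{thm:main}, $\Pr(\mathcal E_{m,j})$ is at least $C^{-N}\varpi^\top F_m(x)e_j/r_j$ after increasing $C$. There are at most $N^2$ such events, so the lower bound follows.

Finally, for $j\in S_*$ and $s\in(0,\theta)$, the strong Markov property gives
\[
\Pr(\mathcal E_{*,j})\le\e^{-sx}\,\varpi^\top R^{S_*}(s)e_j/R^{S_*}_{jj}(s).
\]
By \eqref{eq:fg}, the ratio on the right is a nonnegative combination of monomials of degree $N$. It is also the Laplace transform of a measure of mass at most one, namely the defective law of $W$ at the first visit to $j$ along paths in $S_*$. The argument used for Theorem \ref{thm:stopped} bounds $\Pr(\mathcal E_{*,j})$ by $\varepsilon(x)$. In the cases listed there, the events $\mathcal E_{*,j}$ are null.
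\end{proof}

\end{document}
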